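\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\FT}{\mathcal{F}_{\psi}}
\newcommand{\GS}{\mathcal{G}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
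\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diag}{diag}

\title[Godement--Jacquet equation for finite rings]{A Godement--Jacquet functional equation for every finite ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Zelingher recently proved a regularized Godement--Jacquet functional equation for matrices over a finite field. We prove such an equation for every finite ring $R$, every algebraically closed field $\K$ in which $|R|$ is invertible, and every irreducible representation of $R^\times$ or of the monoid algebra $\K[R]$. This covers all irreducible representations of $\GL_n(\Z/p^k\Z)$, including those whose Gauss sum vanishes. The regularization is explicit and the gamma factor is never zero. As an application we obtain formulas for central idempotents. For $R=\Mat_n(\F_q)$ we find all primitive central idempotents in every characteristic.
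\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The functional equation of the standard $L$-function of $\GL_n$ rests on a local identity, due to Tate~\cite{Tate} for $n=1$ and to Godement--Jacquet~\cite{GJ} in general. It says that the zeta integral of a function and the zeta integral of its Fourier transform are proportional.

Macdonald~\cite{Mac} proved an analog for complex representations of $\GL_n(\F_q)$ whose cuspidal support avoids the trivial character. The constant of proportionality is Kondo's Gauss sum~\cite{Kondo}. Kurinczuk--Matringe--S\'echerre~\cite{KMS} studied modular representations. Zelingher~\cite[Theorems 1.1 and 1.2]{Zel} then obtained an equation for all irreducible representations and all functions $f$ on $\Mat_n(\F_q)$. He replaces $f$ on one side by a function $f^{\reg}$ supported on $\GL_n(\F_q)$. His construction uses the unit of the ideal of singular matrices, found by Kov\'acs~\cite{Kov} and computed by Harman--Snowden--Zelingher~\cite{HSZ}.

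Already for $\Z/p^2\Z$, the ideal spanned by the non-units has no unit, and the Gauss sum of an imprimitive character is zero. In this work we show that there is nevertheless a regularized functional equation for every finite ring. The group of units has to be replaced, on one side, by an orbit that depends on the representation.

Let $R$ be a finite ring, let $G=R^\times$, and let $\K$ be an algebraically closed field in which $|R|\neq0$. Let $X=\Hom(R,\Q/\Z)$ be the dual bimodule. Evaluation at $1$ gives a character $\psi\colon X\to\K^\times$, and for $f\colon X\to\K$ we set
\[
\FT f(a)=|R|^{-1/2}\sum_{x\in X}f(x)\psi(ax)\qquad(a\in R).
\]
The assumption on $\K$ is needed for an invertible Fourier transform to exist. By an \emph{orbit} we mean a set $GxG\subset X$. Orbits are partially ordered by the rule $cxb\le x$ for $b,c\in R$.

Let $\Pi$ be a simple module over the algebra $\K[R]$ of the multiplicative monoid of $R$. For example, $\Pi$ may be an irreducible representation of $G$, extended by zero. A \emph{$\Pi$-kernel} on an orbit $O$ is a function $\Phi\colon O\to\End_\K(\Pi)$ such that
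\begin{equation}\label{eq:kernel}
\sum_{x\in O,\ cxb=y}\Phi(x)=\Pi(b)\,\Phi(y)\,\Pi(c)\qquad(y\in O,\ b,c\in R).
\end{equation}
The basic example is $g\mapsto\pi(g^{-1})$ on $\GL_n(\F_q)\subset\Mat_n(\F_q)$.

For a finite module $S$, let $\mu(S)$ be the M\"obius number of its lattice of submodules. Given an orbit $O$, let $T_Of$ be the function supported on $O$ with values
\[
T_Of(x)=\sum_{\substack{S\subset xR\\ \text{submodule}}}\frac{\mu(S)}{|S|}\sum_{s\in S}f(x+s)\qquad(x\in O).
\]
Let $s(O)$ be the order of the largest semisimple direct summand of $xR$, for $x\in O$. The \emph{regularization of $f$ along $O$} is
\begin{equation}\label{eq:reg}
f^{\reg}=f-P_O(T_O)f,\qquad\text{where}\quad P_O(t)=\prod_{d\mid s(O)}(1-dt).
\end{equation}
It is supported on $O$. Neither the kernels nor the regularization involve $\psi$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Pi$ be a simple $\K[R]$-module.
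\begin{enumerate}
\item Among the orbits carrying a non-zero $\Pi$-kernel there is a least one, $O_\Pi$. On $O_\Pi$ the non-zero kernel $\Phi_\Pi$ is unique up to a scalar.
\item There exists $\gamma(\Pi,\psi)\in\K^\times$ such that for every $f\colon X\to\K$,
\[
\sum_{a\in R}\FT f(a)\,\Pi(a)=\gamma(\Pi,\psi)\sum_{x\in O_\Pi}f^{\reg}(x)\,\Phi_\Pi(x),
\]
where $f^{\reg}$ is the regularization along $O_\Pi$.
\end{enumerate}
\end{theorem}

We call $O_\Pi$ the \emph{conductor} of $\Pi$. For a representation of $\GL_n(\F_q)$ the conductor is $\GL_n(\F_q)$, and Theorem~\ref{thm:main} becomes \cite[Theorem 1.2]{Zel}. In that case we also remove the restriction on the characteristic from the uniqueness statement in \cite[Theorem 1.1]{Zel}; see Proposition~\ref{prop:field}.

For representations of $G$, a single application of $T_O$ suffices, and we can decide when no regularization is needed. Write $G_y=\{g\in G: yg=y\}$.

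\begin{theorem}\label{thm:gamma}
Let $\pi$ be an irreducible representation of $G$ with conductor $O$.
\begin{enumerate}
\item There is a divisor $d_\pi$ of $s(O)$ such that for every $f\colon X\to\K$,
\[
\sum_{g\in G}\FT f(g)\,\pi(g)=d_\pi\,\gamma(\pi,\psi)\sum_{x\in O}T_Of(x)\,\Phi_\pi(x).
\]
\item Theorem~\ref{thm:main}(2) holds with $f$ in place of $f^{\reg}$, for all $f$, if and only if $\sum_{g\in G_y}\pi(g)=0$ for all $y<O$.
\item Let $\K=\CC$, let $\pi$ be unitary, and scale $\Phi_\pi$ so that $\sum_{x\in O}\tr(\Phi_\pi(x)\Phi_\pi(x)^*)=|G|\dim\pi$. Then $|\gamma(\pi,\psi)|=d_\pi^{-1/2}$, and the conditions in (2) hold if and only if $d_\pi=1$.
\end{enumerate}
\end{theorem}

For $\GL_n(\F_q)$ and $\K=\CC$, the condition in (2) is Macdonald's.

Here is a consequence for a non-archimedean local field $F$ with ring of integers $\oo$ and uniformizer $\varpi$. Let $\psi_0$ be a character of $F$ that is trivial on $\oo$ but not on $\varpi^{-1}\oo$. The \emph{type} of $x\in\Mat_n(F)$ is the partition $\lambda$ such that $x\in\GL_n(\oo)\diag(\varpi^{-\lambda_i})\GL_n(\oo)+\Mat_n(\oo)$.

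\begin{theorem}\label{thm:padic}
For every irreducible smooth complex representation $\pi$ of $\GL_n(\oo)$ there is a partition $\lambda$ with the following property. The operator
\[
\int_{\GL_n(\oo)}\psi_0(\tr gx)\,\pi(g)\,\mathrm{d}g
\]
is non-zero when $x$ has type $\lambda$. It vanishes unless the type of $x$ is $\lambda$ or is obtained from $\lambda$ by deleting parts equal to $1$.
\end{theorem}

Our application concerns central idempotents. Zelingher~\cite[Theorem 1.3]{Zel} expresses the primitive central idempotents of $\K[\Mat_n(\F_q)]$ through degenerate Gauss sums, provided that $|\GL_n(\F_q)|\ne0$ in $\K$. We treat all characteristics.

\begin{theorem}\label{thm:blocks}
Let $q$ be a power of $p$, let $n\geq2$, and let $\K$ be any algebraically closed field.
\begin{enumerate}
\item Suppose that $p\ne0$ in $\K$, and fix a non-trivial character $\psi_0\colon\F_q\to\K^\times$. For $0\le r\le n$ and a primitive central idempotent $b$ of $\K[\GL_r(\F_q)]$, define a class function $\beta$ by $\sum_k\beta(k)[k^{-1}]=\bigl(\sum_k\psi_0(\tr k)[k]\bigr)^{-1}b$. The primitive central idempotents of $\K[\Mat_n(\F_q)]$ are the elements
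\[
q^{-r(n-r)}\sum_{A\in\Mat_n(\F_q)}\ \sum_{\substack{\im A\subset V\subset\F_q^n\\ \dim V=r}}\ \sum_{k\in\GL(V)}\beta(k)\,\psi_0\bigl(\tr(A|_V\circ k)\bigr)\,[A].
\]
\item If $p=0$ in $\K$, there are exactly $2q-1$ primitive central idempotents. They are listed in Theorem~\ref{thm:defining}.
\end{enumerate}
\end{theorem}

Part (1) is a case of a formula for all rings with $X\cong R$ (Theorem~\ref{thm:symmetric}). For an arbitrary finite ring with $|R||G|\ne0$ in $\K$, we give explicit lifts of the primitive central idempotents of $\K[R]/\rad\K[R]$ (Theorem~\ref{thm:modrad}). For general $R$ we do not determine which simple modules lie in the same block, and we have no formula for $d_\pi$ other than a character sum.

Several earlier works are close to ours. Gauss sums over finite rings go back to Lamprecht~\cite{Lam}. Steinberg~\cite[Theorem 4.3]{Ste22} showed that $\K[R]$ is a Frobenius algebra when $R$ is a Frobenius ring, and deduced Kov\'acs's theorem. Djament--Gaujal~\cite{DG} classify the simple generic representations over a finite ring by a finite module together with an irreducible representation of its automorphism group. They use Fourier duality, and their functors $\mathrm{Q}_A$ and $\mathrm{Q}^A$ correspond to the two projections of Section~\ref{sec:proj}. The conductor module $xR$ and the labels in Section~\ref{sec:modrad} are a version for $\K[R]$ of their parameters, and we claim no novelty for this labelling.

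Crisp--Meir--Onn~\cite{CMO} attach to a representation of $G$ in characteristic zero the smallest module whose permutation representation contains it; see also Meir~\cite{Meir}. For $\GL_n(\F_q)$ their invariant is the tensor rank, so it differs from the conductor. M\"obius inversion over subobjects is used in a similar way in \cite{Knop,Meir}, and two-sided orbits on the dual of a nilpotent algebra underlie the supercharacters of \cite{DI}. The new ingredient here is Theorem~\ref{thm:spectrum}, on the spectrum of the product of the two projections. It takes the place of Kov\'acs's unit.

\section{Godement--Jacquet functional equation}

Rings have an identity, and $R$-modules are finite right modules unless stated otherwise. We fix a square root of $|R|$ in $\K$. For a set $Y$, let $\Sch(Y)$ be the space of functions $Y\to\K$. If $M$ is an $R$-module, then $\Sch(M)$ is a left $\K[R]$-module via $([b]f)(y)=f(yb)$.

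\subsection{The dual bimodule}
The bimodule structure on $X$ is $(axb)(r)=x(bra)$. Fix an injective character $\iota$ of $|R|^{-1}\Z/\Z$ with values in $\K^\times$, and put $\psi(x)=\iota(x(1))$. Then $\psi(ax)=\psi(xa)$, and $(a,x)\mapsto\psi(ax)$ is a perfect pairing. We use only these two properties, so any pair $(X,\psi)$ that has them will do. Write $\psi_a(x)=\psi(-ax)$.

We will use Bass's lemma \cite[Proposition 5.1]{Wood}: any two generators of a cyclic module, left or right, over a finite ring differ by a unit. An additive character of a module is \emph{primitive} if its kernel contains no non-zero submodule.

\begin{lemma}\label{lem:orbits}
Let $x\in X$, $O=GxG$ and $M=xR$.
\begin{enumerate}
\item If $y\le x$, then $|yR|\le|M|$, with equality if and only if $y\in O$. In particular, $\le$ is a partial order on orbits.
\item For $a\in R$ and $y\in M$, we have $ay\in O$ if and only if $y$ generates $M$ and $\psi_a|_M$ is primitive.
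\end{enumerate}
\end{lemma}

\begin{proof}
The pairing $(ax,xb)\mapsto\psi(axb)$ between $Rx$ and $xR$ is well defined and perfect, so $|Rx|=|xR|$. If $y=cxb$, then $|yR|\le|xbR|\le|M|$. Suppose that equality holds. Then $xb=xg$ with $g\in G$, by Bass's lemma. The inclusion $Ry\subset Rxg$ is an equality by counting, so $y\in Gxg$. This proves (1), the converse being clear.

Since $\psi(ayb)=\psi(bay)$, the largest submodule of $M$ on which $\psi_a$ is trivial is $\{y\in M:ay=0\}$. Thus $\psi_a|_M$ is primitive exactly when left multiplication by $a$ is injective on $M$. Now (2) follows from (1).
\end{proof}

\subsection{Two projections}\label{sec:proj}
Let $M$ be an $R$-module. Let $D=D_M$ be the operator on $\Sch(M)$ that multiplies by the indicator function of the set of generators of $M$. Let $C=C_M$ be the projection that fixes the primitive characters and kills the other characters. M\"obius inversion gives
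\begin{equation}\label{eq:mobius}
Df=\sum_{N\subset M}\mu(M/N)\,1_N\cdot f,\qquad Cf=\sum_{S\subset M}\mu(S)\,E_Sf.
\end{equation}
Here the sums are over submodules, and $E_S$ averages over translations by $S$. Recall that $\mu(S)=0$ unless $S$ is semisimple. If $S$ is a sum of $j$ copies of a simple module with endomorphism field $\F_q$, then $\mu(S)=(-1)^jq^{\binom j2}$.

The following theorem is proved in Appendix~\ref{app}, independently of the rest of the paper.

\begin{theorem}\label{thm:spectrum}
Let $s$ be the order of the largest semisimple direct summand of $M$, and let $P(t)=\prod_{d\mid s}(1-dt)$. Then
\[
P(DC)\,DC=0\qquad\text{and}\qquad C\,P(DC)\,D=0.
\]
If $M=R=\Mat_n(\F_q)$, then moreover $P(DC)D=0$ and $CP(DC)=0$.
\end{theorem}

\subsection{Fourier transform}
For $f\in\Sch(X)$ put $\zz(f)=\sum_a\FT f(a)[a]\in\K[R]$. Fourier inversion reads
\begin{equation}\label{eq:inversion}
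f=|R|^{-1/2}\sum_{a\in R}\FT f(a)\,\psi_a,
\end{equation}
so $\zz$ is a bijection with inverse $[a]\mapsto|R|^{-1/2}\psi_a$. Since $\psi_{bac}(x)=\psi_a(cxb)$, we obtain
\begin{equation}\label{eq:equiv}
[b]\,\zz(f)\,[c]=\zz\bigl(x\mapsto f(cxb)\bigr),\qquad \bigl(\zz(h)\psi_a\bigr)(y)=|R|^{1/2}h(ay).
\end{equation}
For an orbit $O$, let $I_O$ be the set of all $\zz(h)$ with $h$ supported on $\{x: x\ge O\}$. By \eqref{eq:equiv} it is a two-sided ideal of $\K[R]$. It contains
\[
\kappa_O=|R|^{-1/2}\zz(1_O\cdot\psi_1)=\frac1{|R|}\sum_{a\in R}\sum_{x\in O}\psi\bigl((a-1)x\bigr)[a].
\]

\begin{lemma}\label{lem:action}
Let $x\in X$ and $u\in I_O$. If $x\not\ge O$, then $u$ kills $\Sch(xR)$. If $x\in O$, then $u=DuC$ and $\kappa_O=DC$ as operators on $\Sch(xR)$. Consequently $T_Of$ and $\kappa_Of$ agree at every $x\le O$.
\end{lemma}

\begin{proof}
The restrictions of the $\psi_a$ are all the characters of $xR$. By \eqref{eq:equiv}, $(u\psi_a)(y)=0$ unless $ay\ge O$, and $(\kappa_O\psi_a)(y)=1_O(ay)\psi_a(y)$. For $y\in xR$ we have $ay\le x$. The first two assertions now follow from Lemma~\ref{lem:orbits}, and the last from \eqref{eq:mobius}.
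\end{proof}

\subsection{Gauss sums}
Fix a simple $\K[R]$-module $\Pi$. Put
\[
\GS(x)=|R|^{-1/2}\sum_{a\in R}\psi(ax)\Pi(a),\qquad Z(f)=\Pi(\zz(f))=\sum_{x\in X}f(x)\GS(x).
\]
Thus $Z(f)$ is the left-hand side of the functional equation. The support of $\GS$ is a non-empty union of orbits.

\begin{proposition}\label{prop:greatest}
The support of $\GS$ contains a greatest orbit $O$. For an orbit $O'$ we have $\Pi(I_{O'})\ne0$ if and only if $O'\le O$. Moreover, $Z$ maps the functions supported on $O$ onto $\End_\K(\Pi)$.
\end{proposition}

\begin{proof}
By definition, $\Pi(I_{O'})\neq0$ if and only if $\GS(x)\ne0$ for some $x\ge O'$. In that case $\Pi(I_{O'})=\End_\K(\Pi)$, since it is a non-zero ideal of $\Pi(\K[R])=\End_\K(\Pi)$. If $O_1$ and $O_2$ lie in the support, then $\Pi$ is therefore non-zero on $I_{O_1}I_{O_2}\subset I_{O_1}\cap I_{O_2}$. Hence $\GS(x)\ne0$ for some $x$ with $x\ge O_1$ and $x\ge O_2$. So the support has a greatest orbit, and the other assertions follow.
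\end{proof}

Until the end of Section~\ref{sec:gamma}, $O$ denotes this orbit. We fix $h_0$ supported on $O$ with $Z(h_0)=1$.

\begin{lemma}\label{lem:ann}
Let $x\in O$. If $z\in\K[R]$ kills $\Sch(xR)$, then $\Pi(z)=0$.
\end{lemma}

\begin{proof}
For $c\in R$, pullback embeds $\Sch(cxR)$ in $\Sch(xR)$. Hence $zh_0$ vanishes at every $cxb$, and so on the support of $\GS$. By \eqref{eq:equiv}, $\Pi(z)=\Pi(z)Z(h_0)=Z(zh_0)=0$.
\end{proof}

\subsection{Functional equation I: functions supported on the conductor}
The next theorem proves Theorem~\ref{thm:main}(1), with $O_\Pi=O$. The argument is modeled on Tate's proof of the local functional equation~\cite{Tate}.

\begin{theorem}\label{thm:first}
The restriction $\GS|_O$ is a non-zero $\Pi$-kernel, and every $\Pi$-kernel on $O$ is a scalar multiple of it. If an orbit $O'$ carries a non-zero $\Pi$-kernel, then $O'\ge O$.
\end{theorem}

\begin{proof}
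Applying \eqref{eq:equiv} to the indicator function of $y\in O$ gives $\sum_{cxb=y}\GS(x)=\Pi(b)\GS(y)\Pi(c)$. Every $x$ in this sum satisfies $x\ge O$, so only $x\in O$ contribute. Hence $\GS|_O$ is a kernel.

Let $\Phi$ be a kernel on $O'$, and put $\Lambda(f)=\sum_{x\in O'}f(x)\Phi(x)$ for $f\in\Sch(X)$. If $f$ is supported on $O'$, then \eqref{eq:kernel} gives $\Lambda(x\mapsto f(cxb))=\Pi(b)\Lambda(f)\Pi(c)$. For such $f$, and for $h$ supported on $O$, equations \eqref{eq:inversion} and \eqref{eq:equiv} yield
\[
Z(h)\Lambda(f)=\Lambda(\zz(h)f)=\sum_{a\in R}\FT f(a)\,\Lambda\bigl(x\mapsto h(ax)\bigr).
\]
If $O'\not\ge O$, the right-hand side vanishes, and taking $h=h_0$ gives $\Phi=0$.

If $O'=O$, the identity becomes $Z(h)\Lambda(f)=\Lambda(h)Z(f)$. Substituting $h_0$ for each of the two functions in turn, we find
\[
\Lambda(f)=\Lambda(h_0)Z(f)=Z(f)\Lambda(h_0)
\]
for all $f$ supported on $O$. The operators $Z(f)$ exhaust $\End_\K(\Pi)$, so $\Lambda(h_0)$ is a scalar.
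\end{proof}

We define $\gamma(\Pi,\psi)\in\K^\times$ by $\GS|_O=\gamma(\Pi,\psi)\Phi_\Pi$. Then
\begin{equation}\label{eq:first}
Z(f)=\gamma(\Pi,\psi)\sum_{x\in O}f(x)\Phi_\Pi(x)\qquad\text{for $f$ supported on $O$.}
\end{equation}

\subsection{Functional equation II: general functions}
Together with \eqref{eq:first}, the following theorem completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:second}
We have $P_O(\Pi(\kappa_O))=0$. For every $f\in\Sch(X)$ we have $Z(f^{\reg})=Z(f)$ and $(f^{\reg})^{\reg}=f^{\reg}$.
\end{theorem}

\begin{proof}
Let $u=\zz(h_0)$ and $x\in O$. By Lemma~\ref{lem:action}, the element $uP_O(\kappa_O)u$ acts on $\Sch(xR)$ as $uC\,P_O(DC)\,Du$. This is zero by Theorem~\ref{thm:spectrum}. Since $\Pi(u)=1$, Lemma~\ref{lem:ann} gives $P_O(\Pi(\kappa_O))=0$.

The functions $T_Of$ and $\kappa_Of$ agree on the support of $\GS$, so
\begin{equation}\label{eq:ZT}
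Z(T_Of)=\Pi(\kappa_O)Z(f).
\end{equation}
Hence $Z(P_O(T_O)f)=0$, that is, $Z(f^{\reg})=Z(f)$. Finally, $T_O$ induces $DC$ on $\Sch(xR)$ for every $x\in O$. Theorem~\ref{thm:spectrum} gives $T_OP_O(T_O)=0$, so $P_O(T_O)$ is idempotent.
\end{proof}

\begin{corollary}\label{cor:support}
If $\GS(y)\ne0$ and $x\in O$, then $xR\cong yR\oplus S$ for a semisimple module $S$.
\end{corollary}

\begin{proof}
Let $\delta_y$ be the indicator function of $y$. Since $\GS(y)=Z(\delta_y^{\reg})$, we have $T_O\delta_y\ne0$. So $y\in x'+\soc(x'R)$ for some $x'\in O$. Then $x'R=yR+\soc(x'R)$, and we take for $S$ a complement to $yR\cap\soc(x'R)$ in $\soc(x'R)$.
\end{proof}

\subsection{The gamma factor}\label{sec:gamma}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
(1) The element $\kappa_O$ commutes with $G$, so $\pi(\kappa_O)$ is a scalar. It is a root of $P_O$, and hence equals $d_\pi^{-1}$ for some $d_\pi\mid s(O)$. Now combine \eqref{eq:ZT} and \eqref{eq:first}.

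(2) The equation holds without regularization exactly when $\GS$ vanishes on $\{y:y<O\}$. This set is stable under left multiplication by $R$. For any $y\in X$ we have $\GS(-ay)=|R|^{-1/2}\sum_g\psi_a(yg)\pi(g)$. As the $\psi_a$ span $\Sch(X)$, we see that $\GS$ vanishes on $Ry$ if and only if $\sum_gf(yg)\pi(g)=0$ for all $f$. Taking indicator functions for $f$, we get
\begin{equation}\label{eq:fixed}
\GS|_{Ry}=0\quad\Longleftrightarrow\quad\sum_{g\in G_y}\pi(g)=0.
\end{equation}

(3) Substituting $x\mapsto h^{-1}x$ in the inner sum gives
\[
\sum_{x\in O}\GS(x)\GS(x)^*=\frac1{|R|}\sum_{g,h\in G}\sum_{x\in O}\psi\bigl((g-h)x\bigr)\pi(gh^{-1})=|G|\,\pi(\kappa_O)=\frac{|G|}{d_\pi}.
\]
Taking traces, we find $|\gamma(\pi,\psi)|^2=d_\pi^{-1}$. The same sum over all of $X$ equals $|G|$. So $\GS$ vanishes outside $O$ if and only if $d_\pi=1$.
\end{proof}

\begin{remark}
Fixed vectors determine the conductor up to a semisimple summand. Indeed, let the orbit of $y$ be minimal subject to $\sum_{g\in G_y}\pi(g)\neq0$. By \eqref{eq:fixed} and minimality, $\GS(y)\ne0$. Corollary~\ref{cor:support} then gives $xR\cong yR\oplus S$ for $x\in O_\pi$, with $S$ semisimple. Compare \cite[Theorem A]{CMO}.
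\end{remark}

\subsection{Matrix rings}
First let $R=X=\Mat_n(\F_q)$ and $\psi=\psi_0\circ\tr$.

\begin{proposition}\label{prop:field}
Assume only that $q\ne0$ in $\K$. The regularization of $f$ along $G$ is the unique function supported on $G$ whose Fourier transform agrees with $\FT f$ on $G$. Every irreducible representation $\pi$ of $G$ has conductor $G$. With $\Phi_\pi(g)=\pi(g^{-1})$, its gamma factor is the scalar $q^{-n^2/2}\sum_g\psi(g)\pi(g)$.
\end{proposition}

\begin{proof}
Here $T_G=DC$ on $\Sch(R)$. The primitive characters are the $\psi_a$ with $a\in G$, so $Cf=0$ if and only if $\FT f$ vanishes on $G$. The identity $CP(DC)=0$ gives $Cf^{\reg}=Cf$. If $f=Df$ and $Cf=0$, then $f=P(DC)Df=0$, which proves uniqueness.

For $\Pi=\pi$, the operator $Z(f)$ depends only on $\FT f|_G$. Hence $Z$ is non-zero on functions supported on $G$, and $O_\pi=G$. The gamma factor is $\GS(1)$.
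\end{proof}

By uniqueness, \eqref{eq:reg} coincides with the function defined by semi-idempotent matrices in \cite[Theorem 1.1]{Zel}. Theorem~\ref{thm:main} for $\pi^\vee$ is then the transpose of \cite[Theorem 1.2]{Zel} for $\pi$.

\begin{proof}[Proof of Theorem~\ref{thm:padic}]
Choose $k\ge1$ such that $\pi$ factors through $R^\times$, where $R=\Mat_n(\oo/\varpi^k)$. The integral vanishes unless $x\in\varpi^{-k}\Mat_n(\oo)$. For such $x$ it is a non-zero constant times $\GS(x)$, where we take $X=\varpi^{-k}\Mat_n(\oo)/\Mat_n(\oo)$ and $\psi=\psi_0\circ\tr$. The orbits are the types. If $x$ has type $\lambda$, then $xR\cong\bigoplus_i(\oo/\varpi^{\lambda_i})^n$. The non-zero summands are indecomposable, and the simple ones are those with $\lambda_i=1$. Apply Corollary~\ref{cor:support} and the Krull--Schmidt theorem.
\end{proof}

\section{Results for \texorpdfstring{$\K[R]$}{K[R]}}

In this section we compute central idempotents. We work first modulo the radical for arbitrary $R$, then exactly for rings with $X\cong R$, and finally in the defining characteristic for $\Mat_n(\F_q)$.

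\subsection{Central idempotents modulo the radical}\label{sec:modrad}
Assume here that $|R||G|\ne0$ in $\K$. Let $O$ be an orbit and let $M=x_0R$ with $x_0\in O$. The group $\Aut M$ acts freely on the generators of $M$, and $G$ acts transitively on them. So $|\Aut M|$ divides $|G|$.

Let $\tau$ be an irreducible representation of $\Aut M$. Its character makes sense on $\Aut(xR)$ for every $x\in O$. Define the Gauss sum
\[
h_\tau(x)=\frac{\dim\tau}{|\Aut M|}\sum_{\alpha\in\Aut(xR)}\tr\tau(\alpha)\,\psi(-\alpha(x))\qquad(x\in O).
\]
Extend it by zero to $X$, and put $\kappa_{O,\tau}=|R|^{-1/2}\zz(h_\tau)$.

The subspaces $\im D$ and $\ker C$ of $\Sch(M)$ are stable under $\K[R]$; for the second, note that $[b]\psi_a=\psi_{ba}$. They are also stable under $\Aut M$. Set
\[
E=\im D/(\im D\cap\ker C),\qquad \Pi_{O,\tau}=\Hom_{\Aut M}(\tau,E).
\]

\begin{theorem}\label{thm:modrad}
The non-zero modules $\Pi_{O,\tau}$ are the simple modules with conductor $O$, each occurring once. The element
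\[
e_{O,\tau}=\bigl(1-P_O(\kappa_{O,\tau})\bigr)\prod_{O'>O}P_{O'}(\kappa_{O'}),
\]
with the product taken in any order, acts as the identity on $\Pi_{O,\tau}$ and as zero on every other simple $\K[R]$-module.
\end{theorem}

\begin{proof}
Let $A=DAC$ be an $\Aut M$-equivariant operator on $\Sch(M)$. Suppose that $ay=a'y'\in O$ with $y,y'\in M$. Then $a$ and $a'$ are injective on $M$ and have the same image. So $a'=a\circ\alpha$ on $M$ and $y=\alpha(y')$ for some $\alpha\in\Aut M$. Thus $(A\psi_a)(y)$ depends only on $ay$, and by \eqref{eq:equiv} the operator $A$ is the action of an element of $I_O$.

The space $E$ is a quotient of $\im D$ and a subspace of $\Sch(M)/\ker C$. Since $\K[\Aut M]$ is semisimple, every equivariant endomorphism of $E$ is induced by some such $A$. Hence $I_O$ maps onto $\End_{\Aut M}(E)$. The non-zero $\Pi_{O,\tau}$ are therefore simple, pairwise non-isomorphic, and not killed by $I_O$. By Lemma~\ref{lem:action} they are killed by $I_{O'}$ for $O'\not\le O$. So they have conductor $O$, by Proposition~\ref{prop:greatest}.

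Conversely, a simple module with conductor $O$ is a composition factor of $\Sch(M)$, by Lemma~\ref{lem:ann}. It occurs in $E$, because $I_O$ kills $\Sch(M)/\im D$ and $\ker C$.

By \eqref{eq:equiv}, $\kappa_{O,\tau}$ acts on $\Sch(M)$ as $e_\tau DC$, where $e_\tau$ is the $\tau$-isotypic projection. By Theorem~\ref{thm:spectrum}, $P_O(DC)$ kills $E$. Hence $1-P_O(\kappa_{O,\tau})$ acts on $E$ as $e_\tau$.

Now let $\Pi$ be simple. If $O_\Pi\not\ge O$, then $\Pi$ is killed by the first factor of $e_{O,\tau}$, which lies in $I_O$. If $O_\Pi>O$, it is killed by the factor indexed by $O_\Pi$, by Theorem~\ref{thm:second}. If $O_\Pi=O$, every factor other than the first acts as the identity.
\end{proof}

\begin{remark}
Let $e$ be the sum of the $e_{O,\tau}$ over the simple modules in a block of $\K[R]$. Then $e$ differs from the central idempotent of that block by a nilpotent element. It follows that this idempotent is $1-(1-e^{N})^{N}$, with $N=|R|$.
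\end{remark}

\subsection{Symmetric rings}
Now assume only that $|R|\ne0$ in $\K$, and suppose that we may take $X=R$. This holds for $\Mat_n(\F_q)$ and $\Mat_n(\oo/\varpi^k)$. Let $e\in R$ be an idempotent, and put
\[
H=(eRe)^\times,\qquad Q=\{g\in G:geR=eR\},\qquad\Gamma=\sum_{k\in H}\psi(k)[k].
\]
The element $\Gamma$ is central in $\K[H]$.

\begin{theorem}\label{thm:symmetric}
Let $b$ be a primitive central idempotent of $\K[H]$ such that $\Gamma b$ is invertible in $\K[H]b$, with inverse $\sum_k\beta(k)[k^{-1}]$. Then
\[
z=\frac1{|(1-e)Re|}\sum_{g\in G/Q}\ \sum_{a\in eR}\ \sum_{k\in H}\beta(k)\psi(ak)\,[gag^{-1}]
\]
is a primitive central idempotent of $\K[R]$.
\end{theorem}

\begin{proof}
By Bass's lemma, $Ge$ is the set of generators of $Re$. Hence $L=\K[Re]/\K[Re\setminus Ge]$ is a left $\K[R]$-module. It is also a free right $\K[H]$-module, with basis $[ge]$ for $g\in G/Q$. For a central element $z'\in\K[R]$, let $\bar z'$ be the part of $[e]z'[e]$ supported on $H$. Then $z'\mapsto\bar z'$ is a ring homomorphism to the center of $\K[H]$, and $z'$ acts on $L$ as $\bar z'$ does.

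Extend $\beta$ linearly to $\K[H]$. It is a trace function, and $\beta(yb)=\beta(y)$. For $x\in R$, let $t(x)$ be the value of $\beta$ on the trace of the $\K[H]$-matrix of $x$ on $L$. Then $t(xy)=t(yx)$, so $\zz(t)$ is central by \eqref{eq:equiv}. Explicitly,
\[
t(x)=\sum_{g\in G/Q}t_0(g^{-1}xg),
\]
where $t_0(x)=\beta(xe)$ if $xe\in H$, and $t_0(x)=0$ otherwise. Summing first over $x(1-e)$ gives
\[
\sum_{x\in R}t_0(x)\psi(ax)=|R(1-e)|\,1_{eR}(a)\sum_{k\in H}\beta(k)\psi(ak).
\]
Therefore $z=|eRe|\,|R|^{-1/2}\zz(t)$.

For $x\in eRe$, only the trivial coset contributes to $t(x)$. By \eqref{eq:equiv}, the coefficient of $h\in H$ in $[e]z[e]$ is thus $\sum_k\beta(k)\psi(hk)$. This says that $\bar z=\Gamma\sum_k\beta(k)[k^{-1}]=b$.

By \eqref{eq:equiv} again, multiplying $z$ by a central element $z'$ replaces the functional $\beta$ by $y\mapsto\beta(y\bar z')$. Taking $z'=z$ gives $z^2=z$. If $z'$ is a central idempotent, then $\bar z'b$ is $b$ or $0$, so $z'z$ is $z$ or $0$. Hence $z$ is primitive.
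\end{proof}

We recall the simple modules of $\K[\Mat_s(\F_q)]$ over any field \cite[Chapters 4 and 5]{Ste16}. For $r\le s$ and an irreducible representation $\sigma$ of $\GL_r(\F_q)$, put
\[
\Delta_s(\sigma)=\K[\Inj(\F_q^r,\F_q^s)]\otimes_{\K[\GL_r(\F_q)]}\sigma.
\]
This module has a unique maximal submodule, which is killed by the matrices of rank at most $r$. The simple quotients $L_s(\sigma)$ are all the simple modules. For $r\le s\le n$ and $e_s=\diag(I_s,0)$ we have $[e_s]L_n(\sigma)=L_s(\sigma)$.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}(1)]
Take $e=e_r$. By Proposition~\ref{prop:field}, $\Gamma$ is non-zero on every simple $\K[H]$-module, so it is invertible. Theorem~\ref{thm:symmetric} therefore applies to every $b$, and it gives the stated elements. If $\sigma$ belongs to $b$, then $z$ acts as the identity on $\Delta_n(\sigma)=L\otimes_{\K[H]}\sigma$. So every block is accounted for.
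\end{proof}

\subsection{The defining characteristic}
Let $R=\Mat_n(\F_q)$ with $n\ge2$, and let $\K$ be algebraically closed of characteristic $p\mid q$. For a character $\chi$ of $\F_q^\times$, write $\St_\chi$ for the Steinberg representation twisted by $\chi\circ\det$. We use two known results, for $s\geq 2$.

\begin{itemize}
\item Each $\St_\chi$ is a simple projective $\K[\GL_s(\F_q)]$-module. The other simple modules with a given central character form exactly one block. In every simple module, the vectors fixed by the upper unitriangular group form a line. See \cite{Hum} and \cite[Chapter 6]{CE}.
\item Every simple $\K[\Mat_s(\F_q)]$-module remains simple on $\GL_s(\F_q)$; see \cite{PR}.
\end{itemize}

\begin{theorem}\label{thm:defining}
The characteristic zero primitive central idempotent of $L_n(\St_\chi)$, given by \cite[Theorem 1.3]{Zel}, is $p$-integral. Let $e_\chi\in\K[R]$ be its reduction. The primitive central idempotents of $\K[R]$ are $[0]$, the $q-1$ elements $e_\chi$, and the $q-1$ elements
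\[
\frac{1-[0]}{q-1}\sum_{t\in\F_q^\times}\omega(t)^{-1}[tI_n]-\sum_{\chi^n=\omega}e_\chi,
\]
where $\omega$ runs over the characters of $\F_q^\times$.
\end{theorem}

\begin{proof}
We first show that $L_n(\St_\chi)$ is projective. Choose an idempotent $\epsilon\in\K[G]$ with $\K[G]\epsilon\cong\St_\chi$. Filter the projective module $\K[R]\epsilon$ by rank. The layer of rank $r$ is
\[
\K[\Inj(\F_q^r,\F_q^n)]\otimes_{\K[\GL_r(\F_q)]}\K[\Surj(\F_q^n,\F_q^r)]\epsilon.
\]
The second factor lifts to characteristic zero. There it is the space of $\GL_{n-r}(\F_q)$-invariants in the Harish-Chandra restriction $\St_\chi\boxtimes\St_\chi$ of $\St_\chi$. For $r<n$ it vanishes unless $r=n-1$ and $\chi=1$. This settles the case $\chi\ne1$.

For $\chi=1$ we get an exact sequence
\[
0\to\Delta\to\K[R]\epsilon\to L_n(\St_1)\to0,
\]
where $\Delta=\Delta_n(\sigma)$ and $\sigma$ is the Steinberg representation of $\GL_{n-1}(\F_q)$. Let $L'$ be the simple polynomial representation of highest weight $(q-1)(n-1,\dots,1,0)$, regarded as a $\K[R]$-module. It restricts to $\St_1$ on $G$, so its projective cover is a summand of $\K[R]\epsilon$. Since $e_{n-1}$ fixes the highest weight vector, $L'\not\cong L_n(\St_1)$, and so this summand lies in $\Delta$. It equals $\Delta$ because $\Delta$ is indecomposable. Hence the sequence splits.

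Transposition of matrices gives a duality on $\K[R]$-modules that fixes $L_n(\St_\chi)$. This module is therefore also injective, and its block is a matrix algebra. Central idempotents lift from $\K$ to the ring of Witt vectors of $\K$. The lifted block has rank $(\dim\St_\chi)^2$ and acts non-trivially on the lift of $L_n(\St_\chi)$. This proves the assertions about $e_\chi$.

Next we link the remaining simple modules. A central idempotent $z$ acts on $L_n(\sigma)$ by the same scalar by which $z[e_s]$ acts on $L_s(\sigma)$. So modules in the same block for $\Mat_s(\F_q)$ give modules in the same block for $R$.

Let $\sigma$ be an irreducible representation of $\GL_r(\F_q)$ with $1\le r<n$. On $\GL_{r+1}(\F_q)$, the module $\Delta_{r+1}(\sigma)$ is induced from a proper parabolic subgroup. By the Bruhat decomposition, its space of vectors fixed by the unitriangular group has dimension at least two. So it is not simple, and it has a composition factor $L_{r+1}(\sigma')$ with $\sigma'$ a representation of $\GL_{r+1}(\F_q)$. As $\Delta_{r+1}(\sigma)$ is indecomposable, the first part of the proof shows that $\sigma'$ is not a twisted Steinberg representation.

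By induction, $L_n(\sigma)$ lies in the block of some $L_n(\pi)$, where $\pi$ is an irreducible representation of $G$ other than the $\St_\chi$. Those $L_n(\pi)$ with a given central character lie in one block, since $\K[G]$ is a quotient of $\K[R]$. Finally, the listed elements are central idempotents that separate the $2q-1$ classes of simple modules so obtained.
\end{proof}

\appendix

\section{The spectrum of the two projections}\label{app}

Here we prove Theorem~\ref{thm:spectrum}. By \eqref{eq:mobius}, the matrices of $D$ and $C$ have entries in $\Z[1/|R|]$. It is therefore enough to treat $\K=\CC$, where $D$ and $C$ are orthogonal projections. We will show that the non-zero eigenvalues of $DCD$ are reciprocals of divisors of $s$.

\subsection{Rectangular matrices}
Let $M=\Hom(\F_q^n,\F_q^m)$, as a module over $\Mat_n(\F_q)$. Its generators are the surjections. Its primitive characters are $x\mapsto\psi_0(\tr xy)$ with $y\in\Hom(\F_q^m,\F_q^n)$ injective. Let $W_{m,n}$ be the restriction of $DCD$ to $\im D$. Then
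\[
W_{m,n}=q^{-mn}F_{m,n}F_{m,n}^*,
\]
where $F_{m,n}$ is the square matrix $(\psi_0(\tr xy))$ indexed by surjections $x$ and injections $y$.

\begin{lemma}\label{lem:rect}
For $0\le m\le n$, every eigenvalue of $W_{m,n}$ lies in $q^{\Z}$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all $n$ at once. The case $m=0$ is clear.

\emph{Step 1.} Let $k<m$. Let $B$ be the matrix indexed by $\rho\in\Surj(\F_q^m,\F_q^k)$ and $i\in\Inj(\F_q^k,\F_q^m)$ whose entry is $1$ if $\rho i=1$, and $0$ otherwise. We claim that the eigenvalues of $BB^*$ lie in $q^\Z$.

Put $F=F_{k,m}$. The $(\rho,\rho')$ entry of $FB^*$ is $\sum_{\rho'i=1}\psi_0(\tr\rho i)$, a sum over a coset of $\Hom(\F_q^k,\ker\rho')$. It vanishes unless $\rho=g\rho'$ with $g\in\GL_k(\F_q)$, and then it equals $q^{k(m-k)}\psi_0(\tr g)$. Thus $FB^*=q^{k(m-k)}\Gamma$, where $\Gamma$ is the action of the central element $\sum_g\psi_0(\tr g)[g]$. By induction $F$ is invertible, so
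\[
BB^*=q^{2k(m-k)}\,\Gamma^*(FF^*)^{-1}\Gamma.
\]
The operators $\Gamma$, $\Gamma^*$ and $FF^*$ commute. Since $\GL_k(\F_q)$ acts freely on surjections, $\Gamma\Gamma^*$ is a direct sum of copies of $q^{k^2}W_{k,k}$. The claim follows from the inductive hypothesis for $W_{k,m}$ and $W_{k,k}$.

\emph{Step 2.} Put $M_k=\Hom(\F_q^n,\F_q^k)$ and $\mathcal H_k=\im D_{M_k}\cap\im C_{M_k}$. We claim that $\im D$ is spanned by $\mathcal H_m$ and the functions $D(w\circ\rho)$, where $k<m$, $w\in\mathcal H_k$, and $\rho\colon M\to M_k$ is a surjective homomorphism.

Indeed, $\mathcal H_m^\perp=\ker D+\ker C$, so $\im D=\mathcal H_m+D(\ker C)$. The space $\ker C$ is spanned by functions $v\circ\rho$ pulled back from proper quotients $M_k$. Since $D(v\circ\rho)=D((D_{M_k}v)\circ\rho)$, the claim follows by induction on $m$.

\emph{Step 3.} Fix $k<m$ and $w\in\mathcal H_k$. Homomorphisms between $M$ and $M_k$ are left multiplications by matrices, so the surjections $\rho$ and injections $i$ are indexed as in Step 1. Put $v_\rho=D(w\circ\rho)$. Let $i_*w$ be the extension by zero of $w$ along $i$, and let $c=(-1)^{m-k}q^{\binom{m-k}2}$.

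By \eqref{eq:mobius}, $v_\rho=\sum_N\mu(M/N)1_N\cdot(w\circ\rho)$. The term indexed by $N$ vanishes unless $\rho(N)=M_k$, because $w$ is supported on generators. It is invariant under translation by $N\cap\ker\rho$, so $C$ kills it unless $N\cap\ker\rho=0$. Therefore
\[
Cv_\rho=c\sum_{i:\ \rho i=1}C\,i_*w.
\]
Similarly, $Ci_*w=\sum_S\mu(S)E_S\,i_*w$. The term indexed by $S$ vanishes unless $S\cap i(M_k)=0$, because $w\in\im C_{M_k}$. It is supported on $S+i(M_k)$, so $D$ kills it unless $S+i(M_k)=M$. Therefore
\[
DC\,i_*w=c\,q^{-n(m-k)}\sum_{\rho':\ \rho'i=1}v_{\rho'}.
\]
Combining the two identities, we get
\[
W_{m,n}v_\rho=c^2q^{-n(m-k)}\sum_{\rho'}(BB^*)_{\rho,\rho'}\,v_{\rho'}.
\]
By Step 1, the eigenvalues of $W_{m,n}$ on the span of the $v_\rho$ lie in $q^\Z$. On $\mathcal H_m$ it is the identity. Step 2 completes the proof.
\end{proof}

\subsection{Relative rank conditions}
Let $U$ and $V$ be finite-dimensional $\F_q$-spaces, with subspaces $A,B\subset U$ and $A',B'\subset V$. On $\Sch(\Hom(U,V))$, let $D'$ be multiplication by the indicator function of
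\[
\{x: x(A)+A'=V\}.
\]
Let $C'$ be the projection onto the span of the characters $\chi_y(x)=\psi_0(\tr xy)$, where $y\in\Hom(V,U)$ satisfies
\[
y^{-1}(B)\cap B'=0.
\]

\begin{lemma}\label{lem:relative}
The non-zero eigenvalues of $D'C'D'$ lie in $q^\Z$.
\end{lemma}

\begin{proof}
We use induction on $\dim U+\dim V$. Write $U=U_1\oplus U_2\oplus U_3\oplus U_4$ with $A=U_1\oplus U_2$ and $B=U_1\oplus U_3$. Decompose $x=(x_j)$ and $y=(y_j)$ accordingly. The two conditions become
\[
x_2(U_2)+(\im x_1+A')=V,\qquad \ker y_2\cap(\ker y_4\cap B')=0.
\]
Our space is the direct sum of the subspaces
\[
\delta_{x_1}\otimes\Sch(\Hom(U_2,V))\otimes\delta_{x_3}\otimes\chi_{y_4}.
\]
Each is stable under $D'$ and $C'$, which restrict to a pair of the same kind for $(U_2,V)$. By induction we may assume that $U=U_2$, that is, $A=U$ and $B=0$.

Now write $V=V_1\oplus V_2\oplus V_3\oplus V_4$ with $A'=V_1\oplus V_3$ and $B'=V_1\oplus V_2$, and decompose $x$ and $y$ along $V$. The first condition says that $x_4$ is surjective and $x_2(\ker x_4)=V_2$. The second says that $y_1$ is injective and $y_2^{-1}(\im y_1)=0$. Each subspace
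\[
\chi_{y_1}\otimes\Sch(\Hom(U,V_2))\otimes\delta_{x_3}\otimes\delta_{x_4}
\]
is again stable. On it, either one of the two projections is zero, or they form a pair of the same kind for $(U,V_2)$. So we may also assume that $V=V_2$, that is, $A'=0$ and $B'=V$. If $\dim V>\dim U$, then $D'=0$. Otherwise Lemma~\ref{lem:rect} applies.
\end{proof}

\subsection{Arbitrary modules}

\begin{proof}[Proof of Theorem~\ref{thm:spectrum}]
Write $M=M'\oplus S$, where $S$ is semisimple of order $s$ and $M'$ has no simple direct summand. Then $\soc M'\subset\rad M'$. The space $\Sch(M')$ has a basis of functions $\varphi$, each supported on one coset $m+\soc M'$ and given there by $\varphi(m+t)=\chi(t)$ for a character $\chi$ of $\soc M'$.

Whether an element generates $M$ depends only on its class modulo $\rad M$. Whether a character is primitive depends only on its restriction to $\soc M$. Hence $\varphi\otimes\Sch(S)$ is stable under $D$ and $C$. On this subspace, $D$ selects the $x\in S$ for which $(m,x)$ generates $(M'/\rad M')\oplus S$. Likewise, $C$ selects the characters $\xi$ of $S$ for which $(\chi,\xi)$ is primitive on $\soc M'\oplus S$. One of the two projections vanishes unless $m$ generates $M'$ and $\chi$ is primitive, so assume both.

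These conditions concern modules over $R/\rad R=\prod_j\End_{\F_{q_j}}(U_j)$, and they may be checked for each $j$ separately. The $j$-th components of $S$, $M'/\rad M'$ and $\soc M'$ have the form $\Hom(U_j,V_j)$, $\Hom(U_j,Y_j)$ and $\Hom(U_j,Y'_j)$. The element $m$ gives a surjection $m_j\colon U_j\to Y_j$, and $\chi$ gives an injection $t_j\colon Y_j'\to U_j$. The conditions are that $(m_j,x_j)$ is surjective and that $(t_j,y_j)$ is injective. Equivalently,
\[
x_j(\ker m_j)=V_j,\qquad y_j^{-1}(\im t_j)=0.
\]

So $DCD$ acts on $\varphi\otimes\Sch(S)$ as a tensor product of operators covered by Lemma~\ref{lem:relative}. The non-zero eigenvalues of the $j$-th factor are powers of $q_j$, and they are at most $1$. Hence every non-zero eigenvalue of $DCD$ is $1/d$ for a positive integer $d$. The matrix of $s\cdot DCD$ on $\varphi\otimes\Sch(S)$ has algebraic integer entries, so $d\mid s$.

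The operator $DCD=(DC)(DC)^*$ is self-adjoint and has the same image as $DC$. Therefore $P(DC)DC=P(DCD)DC=0$. Taking adjoints gives $0=CD\,P(CD)=C\,P(DC)\,D$.

Finally, let $M=R=\Mat_n(\F_q)$. Both $D$ and $C$ have rank $|G|$, and so does $DCD$ by Lemma~\ref{lem:rect}. Thus $\im DC=\im D$ and $\im CD=\im C$. The identities just proved give $P(DC)D=0$ and $CP(DC)=P(CD)C=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CE} M.~Cabanes and M.~Enguehard, \emph{Representation theory of finite reductive groups}, Cambridge University Press, 2004.

\bibitem{CMO} T.~Crisp, E.~Meir and U.~Onn, \emph{Functor morphing and representations of automorphism groups of modules}, Represent. Theory 29 (2025), 789--837.

\bibitem{DI} P.~Diaconis and I.~M.~Isaacs, \emph{Supercharacters and superclasses for algebra groups}, Trans. Amer. Math. Soc. 360 (2008), 2359--2392.

\bibitem{DG} A.~Djament and T.~Gaujal, \emph{Repr\'esentations g\'en\'eriques des groupes lin\'eaires finis en in\'egale caract\'eristique}, arXiv:2305.02581.

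\bibitem{GJ} R.~Godement and H.~Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem{HSZ} N.~Harman, A.~Snowden and E.~Zelingher, \emph{Representations of finite matrix monoids}, arXiv:2512.02226.

\bibitem{Hum} J.~E.~Humphreys, \emph{Defect groups for finite groups of Lie type}, Math. Z. 119 (1971), 149--152.

\bibitem{Knop} F.~Knop, \emph{Tensor envelopes of regular categories}, Adv. Math. 214 (2007), 571--617.

\bibitem{Kondo} T.~Kondo, \emph{On Gaussian sums attached to the general linear groups over finite fields}, J. Math. Soc. Japan 15 (1963), 244--255.

\bibitem{Kov} L.~G.~Kov\'acs, \emph{Semigroup algebras of the full matrix semigroup over a finite field}, Proc. Amer. Math. Soc. 116 (1992), 911--919.

\bibitem{KMS} R.~Kurinczuk, N.~Matringe and V.~S\'echerre, \emph{Godement--Jacquet gamma factors of distinguished representations of $\GL_n(\F_q)$}, arXiv:2604.01731.

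\bibitem{Lam} E.~Lamprecht, \emph{Struktur und Relationen allgemeiner Gau\ss scher Summen in endlichen Ringen I, II}, J. Reine Angew. Math. 197 (1957), 1--48.

\bibitem{Mac} I.~G.~Macdonald, \emph{Zeta functions attached to finite general linear groups}, Math. Ann. 249 (1980), 1--15.

\bibitem{Meir} E.~Meir, \emph{The image of functor morphing}, arXiv:2603.26368.

\bibitem{PR} M.~S.~Putcha and L.~E.~Renner, \emph{The canonical compactification of a finite group of Lie type}, Trans. Amer. Math. Soc. 337 (1993), 305--319.

\bibitem{Ste16} B.~Steinberg, \emph{Representation theory of finite monoids}, Universitext, Springer, 2016.

\bibitem{Ste22} B.~Steinberg, \emph{Factoring the Dedekind--Frobenius determinant of a semigroup}, arXiv:2108.02166.

\bibitem{Tate} J.~Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, in: Algebraic Number Theory (Brighton, 1965), Thompson, 1967, 305--347.

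\bibitem{Wood} J.~A.~Wood, \emph{Duality for modules over finite rings and applications to coding theory}, Amer. J. Math. 121 (1999), 555--575.

\bibitem{Zel} E.~Zelingher, \emph{On the Godement--Jacquet functional equation for finite matrix monoids}, arXiv:2608.08250.

\end{thebibliography}

\end{document}
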